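# Large time behavior of chemotactic bacteria in an unbounded nutrient field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cauchy problem in $\mathbb R^d$ for the chemotaxis system with consumption of a nutrient. The cell mass is finite but arbitrary, and the nutrient need not vanish at infinity. The cell density approaches a multiple of the heat kernel if $d=1$, and also if $d\ge3$ and the initial nutrient has a limit at infinity. In the plane, each mass and each positive nutrient level at infinity determine exactly one self-similar solution. This solution is asymptotically stable for all values of the parameters. If the nutrient level is small, it attracts all solutions, however large their mass.

## 1. Introduction

Adler [1] observed that *E. coli* placed at one end of a capillary tube, or at the centre of an agar plate, leave the inoculum in bands or circular rings. The bacteria consume a nutrient and climb the gradient which they have created. Keller and Segel [12] modelled this mechanism and obtained travelling bands by using a singular sensitivity. With a constant sensitivity, the model reads
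$$
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad v_t=D\Delta v-uv. \tag{1.1}
$$
Here $u$ is the cell density and $v$ is the nutrient concentration multiplied by the sensitivity.

In bounded domains with Neumann conditions, system (1.1) is well understood. Tao [18] proved boundedness when $v$ is initially small. For large data, eventual smoothness and convergence to the state $(\mathrm{const},0)$ were obtained in [19, 15]; see also the survey [14]. Recently, Shi, Wang and Yang proved global regularity for large data, first with a Stokes coupling in $\mathbb R^3$ [16] and then in bounded domains of any dimension [17].

The experiments suggest a different problem, in which a finite population spreads through a medium that is never exhausted. In the whole space, the results on large time behavior known to us concern versions of (1.1) coupled to a fluid, and they require smallness.

* Duan, Lorz and Markowich [7] obtained decay rates near constant states.
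* Chae, Kang and Lee [4] proved decay at the rate $t^{-d/4}$ for a small nutrient, and asked whether this rate can be improved.
* In [5], the same authors found the asymptotic profiles of small planar solutions which vanish at infinity.

Self-similar solutions with large mass of a related consumption model have been studied by Jin [10]. We know of no description of large solutions of (1.1) in $\mathbb R^d$ as $t\to\infty$, and we give one here.

The answer depends on the dimension. The pair $R^2u(Rx,R^2t)$, $v(Rx,R^2t)$ solves (1.1) again, with the mass multiplied by $R^{2-d}$. Thus, at large scales, consumption is negligible if $d\ge 3$ and instantaneous if $d=1$. In both cases the cells end up diffusing freely (Theorem 2.2). In the plane, chemotaxis survives in the limit, and the heat kernel is replaced by a nonlinear self-similar solution (Theorems 2.3 and 2.4).

One case remains open. If $d=2$ and neither the mass nor the nutrient level at infinity is small, we prove that the self-similar solution attracts nearby solutions, but not that it attracts all of them.

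**Notation.** We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^d)$ and $G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. For $z=(x,t)$, let $|z|=\max\{|x|,|t|^{1/2}\}$, $Q_r(z)=B_r(x)\times(t-r^2,t]$ and $Q_r=Q_r(0)$. The mean of $f$ over $Q_r$ is $\langle f\rangle_r$. A *cut-off for* $Q_r\subset Q_{r'}$ is a smooth function with values in $[0,1]$ which equals $1$ on $Q_r$ and vanishes near the parabolic boundary of $Q_{r'}$. Unless stated otherwise, constants $C$ depend only on $d$, $D$ and the bound $K$ introduced below.

## 2. Results and comments

We consider (1.1) in $\mathbb R^d\times(0,\infty)$ with
$$u(\cdot,0)=u_0,\qquad v(\cdot,0)=v_0. \tag{2.1}$$

**Assumptions 2.1.** The number $D$ is positive, $0\le u_0\in L^1\cap L^\infty$ with $M=\int u_0>0$, and $v_0\in W^{1,\infty}$ with $0\le v_0\le K$. If $d\ge2$, the limit $v_\infty=\lim_{|x|\to\infty}v_0(x)$ exists.

By Proposition 3.1 below, the problem has a unique global solution, and $\|u(t)\|_\infty\le CMt^{-d/2}$. We begin with the cases in which chemotaxis disappears in the limit.

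**Theorem 2.2.** *Let Assumptions 2.1 hold. Suppose that $d\ne2$, or that $d=2$ and $v_\infty=0$. Then, for every $p\in[1,\infty]$,*
$$t^{\frac d2(1-\frac1p)}\|u(t)-MG_t\|_p\to0\qquad\text{as }t\to\infty.$$
*If $d=1$, then $\sup_{|x|\le L\sqrt t}v(x,t)\to0$ for every $L>0$. In the other cases, $\|v(t)-v_\infty\|_\infty\to0$.*

No smallness is assumed here. In particular, $t^{-d/2}$ is the exact decay rate of $\|u(t)\|_\infty$.

Now let $d=2$ and $v_\infty>0$. A pair
$$u_*(x,t)=t^{-1}U(x/\sqrt t),\qquad v_*(x,t)=V(x/\sqrt t) \tag{2.2}$$
solves (1.1) if and only if
$$\nabla\cdot\big(\nabla U+\tfrac12yU-U\nabla V\big)=0,\qquad D\Delta V+\tfrac12y\cdot\nabla V=UV. \tag{2.3}$$

**Theorem 2.3.** *For all $D,M,v_\infty>0$, system (2.3) has exactly one smooth non-negative solution in $\mathbb R^2$ with $\int U=M$ and $V\to v_\infty$ at infinity. It is radial, $V$ is strictly increasing in $|y|$, and $U=\lambda e^{V-|y|^2/4}$ for some $\lambda>0$. If $v_\infty$ is large enough in terms of $M$ and $D$, then $U(0)<\max U$.*

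So the profile is never the Gaussian $MG_1$, and for strong chemotaxis it describes an expanding ring. We measure the distance from a solution to the profile with the same $M$ and $v_\infty$ by
$$\mathcal N(t)=\big\|(1+t)\,u(\sqrt{1+t}\,\cdot\,,t)-U\big\|_{L^1\cap L^\infty}+\big\|v(\sqrt{1+t}\,\cdot\,,t)-V\big\|_{W^{1,\infty}}.$$

**Theorem 2.4.** *Let Assumptions 2.1 hold with $d=2$ and $v_\infty>0$.*

*(i) For every $\varepsilon>0$ there is $\eta=\eta(\varepsilon,D,M,v_\infty)>0$ with the following property. If $\mathcal N(0)\le\eta$, then $\mathcal N(t)\le\varepsilon$ for all $t\geq 0$, and $\mathcal N(t)\to0$ as $t\to\infty$.*

*(ii) There are $\kappa_0=\kappa_0(D)>0$ and $M_0=M_0(D,K)>0$ such that $\mathcal N(t)\to0$ for every solution with $v_\infty\le\kappa_0$ or $M\le M_0$.*

Part (i) holds for all parameters and allows non-radial perturbations. Hence small disturbances never break such a ring into spots. The condition $v_\infty\le\kappa_0$ in part (ii) restricts neither $M$ nor $\|v_0\|_\infty$. The situation is different when the cells produce the attractant, because self-similar solutions are then not always determined by their mass [3, 6].

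We use the rescaling method, which goes back to [11]. As for the planar vorticity equation [8], the main task is to identify the solutions which start from a Dirac mass. We know of no Lyapunov functional for (1.1) in self-similar variables. Instead, we combine a weighted $H^{-1}$ norm of the density perturbation with a relative entropy of the nutrient. Their coupling terms cancel for all parameters, which gives (i). To treat large masses in (ii), we let the weight in the $H^{-1}$ norm depend on the nutrient.

## 3. Preliminary results on existence and decay

We write (1.1), (2.1) in the form
$$
\begin{aligned}
u(t)&=G_t*u_0-\int_0^t\nabla G_{t-s}*(u\nabla v)(s)\,ds,\\
v(t)&=G_{Dt}*v_0-\int_0^tG_{D(t-s)}*(uv)(s)\,ds.
\end{aligned}\tag{3.1}
$$
The contraction principle gives a unique local solution which is bounded in $(L^1\cap L^\infty)\times W^{1,\infty}$ and depends continuously on the data in this norm. It continues as long as $\|u(t)\|_\infty$ stays bounded. For $t>0$ it is smooth, $\int u(t)=M$, $u>0$ and $0\le v\le K$.

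By linear theory [13], a bound for $u$ in a cylinder gives bounds for all derivatives of $u$ and $v$ in smaller cylinders. We call this fact *interior regularity*.

**Proposition 3.1.** *The solution is global, and there are $C$ and $C_0$, depending only on $d,D,K$, such that*
$$u(t)\le C\,G_{C_0t}*u_0\qquad\text{for all }t>0. \tag{3.2}$$

By the semigroup property, (3.2) implies
$$\|\nabla^kG_{D(t-s)}*(uv)(s)\|_\infty\le CM(t-s)^{-k/2}t^{-d/2},\qquad k=0,1,\quad 0<s<t. \tag{3.3}$$

Proposition 3.1 is only a tool for us, and its proof is a quantitative variant of the method of Shi, Wang and Yang. The entropy inequality (3.7) is [17, Lemma 2.4] when $D=1$. The normalization of the density and the heat kernel analysis of $v$ also appear in [16, 17]. The bounds in [17] depend on the time interval, whereas we need scale-invariant ones, so we give the details.

A *solution in a cylinder* means a solution of (1.1) which is smooth in its closure and satisfies $u>0$, $0\le v\le K$. This class is invariant under translations and under
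$$(u,v)\mapsto\big(r^2u(rx,r^2t),\,v(rx,r^2t)\big).$$

**Lemma 3.2.** *Every solution in $Q_2$ satisfies, for all $\sigma>0$,*
$$\int_{Q_1}\Big(uv+|\nabla v|^2+G_{D|t|}(x)|\nabla v|^2\Big)\le C,\qquad \int_{Q_1\cap\{v<\sigma\}}|\nabla v|^2\le C\sigma. \tag{3.4}$$

*Proof.* Let $\zeta$ be a cut-off for $Q_{3/2}\subset Q_2$. For $\Theta=\Theta(v)$, we have
$$(\partial_t-D\Delta)(\zeta\Theta)=-\zeta\big(\Theta'uv+D\Theta''|\nabla v|^2\big)+\Theta(\zeta_t+D\Delta\zeta)-2D\nabla\cdot(\Theta\nabla\zeta). \tag{3.5}$$
Take $\Theta=v+v^2$. Integrating (3.5) bounds the first two terms in (3.4), and the Duhamel formula at the origin bounds the third. For the last estimate, integrate (3.5) with $\Theta(v)=\int_0^v\min\{s,\sigma\}\,ds\le K\sigma$. ∎

The next lemma says that the chemotactic flux is relatively small when $v$ is almost constant, and also when $u$ is large.

**Lemma 3.3.** *Let $\beta=1/(4d+4)$. For every solution in $Q_2$ and every $A\ge\langle u+|\nabla v|^2\rangle_1$,*
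$$\int_{Q_{3/4}}u|\nabla v|\le CA\min\big\{\langle|\nabla v|\rangle_1^{\beta},\,A^{-\beta}\big\}. \tag{3.6}$$

*Proof. Step 1: Entropy estimate.* Put $f=u/A$, $h=f\log f-f+1$ and $P=|\nabla v|^2/(2(1+v))$. Direct calculations give
$$
\begin{aligned}
h_t&=\Delta h-\frac{|\nabla f|^2}f-\nabla\cdot(f\log f\,\nabla v)+\nabla f\cdot\nabla v,\\
P_t&=D\Delta P-D(1+v)|\nabla^2\log(1+v)|^2-\frac{v\,\nabla u\cdot\nabla v}{1+v}-uP-\frac{u|\nabla v|^2}{2(1+v)^2}.
\end{aligned}
$$
Since $\frac{\nabla f\cdot\nabla v}{1+v}\le\frac{|\nabla f|^2}{2f}+\frac{f|\nabla v|^2}{2(1+v)^2}$, it follows that
$$\Big(h+\frac PA\Big)_t+\frac{|\nabla f|^2}{2f}+fP\le\Delta\Big(h+\frac{DP}A\Big)-\nabla\cdot(f\log f\,\nabla v). \tag{3.7}$$

Let $\eta$ be a cut-off for $Q_{3/4}\subset Q_1$, let $\zeta=\eta^4$, and set
$$X=1+\sup_t\int\zeta f\,dx+\int_{Q_1}\zeta\Big(\frac{|\nabla f|^2}f+f|\nabla v|^2\Big).$$
We multiply (3.7) by $\zeta$ and integrate. We use $f\le h+2$, $\int_{Q_1}(f+P/A)\le C$ and
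$$|f\log f\,\nabla v\cdot\nabla\zeta|\le\tfrac12\zeta fP+C\eta^2f\log^2f.$$
This gives
$$X\le C+C\int_{Q_1}\eta^2(h+f\log^2f)\le C+C\int_{Q_1}\eta^2f^{1+\frac1{d+2}}.$$

Let $q=1+2/d$. The Gagliardo–Nirenberg inequality for $\sqrt{\zeta f}$ yields $\int_{Q_1}(\zeta f)^q\le CX^q$. The last integrand above equals $(\zeta f)^{1/2}f^{1-1/(2q)}$, so the Hölder inequality gives $X\le C+CX^{1/2}$. Therefore
$$\int_{Q_{3/4}}\big(f^{1+2/d}+f|\nabla v|^2\big)\le C. \tag{3.8}$$

*Step 2: The flux.* Let $E\subset Q_{3/4}$ be measurable and $L>0$. Treating the sets $\{f\le L\}$ and $\{f>L\}$ separately, we get from (3.8) that $\int_Ef|\nabla v|\le L\int_E|\nabla v|+CL^{-1/d}$. Hence
$$\int_Ef|\nabla v|\le C\Big(\int_E|\nabla v|\Big)^{1/(d+1)}.$$
Since $\langle|\nabla v|\rangle_1\le C$, this proves the first bound in (3.6), and also the second one if $A\le1$.

If $A>1$, we take $E=\{v<\sigma\}\cap Q_{3/4}$. On the rest of $Q_{3/4}$, the integral of $f$ is at most $C/(\sigma A)$ by (3.4). Thus (3.4) and (3.8) give
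$$\int_{Q_{3/4}}f|\nabla v|\le C\sigma^{1/(2d+2)}+C(\sigma A)^{-1/2}.$$
It remains to choose $\sigma=A^{-1/2}$. ∎

**Lemma 3.4.** *Every solution in $Q_{2r}(z)$ satisfies*
$$\sup_{Q_r(z)}u\le\frac C{r^{d+2}}\int_{Q_{2r}(z)}u,\qquad\int_{Q_r(z)}u|\nabla v|\le\frac Cr\int_{Q_{2r}(z)}u. \tag{3.9}$$

*Proof.* The second estimate follows from the first and (3.4). By scaling, it suffices to prove that $u(0)\le C\langle u\rangle_2$ for solutions in $Q_2$. For $r\le1$, put
$$Y(r)=r^2\langle u\rangle_r,\qquad Z(r)=r^2\langle|\nabla v|^2\rangle_r,\qquad S(r)=r\langle|\nabla v|\rangle_r.$$
Note that $Z(r)\le C$ by (3.4).

*Step 1: $S$ is small at most scales.* Fix $\theta,\delta\in(0,1)$. For $\tau\in(0,1)$, let $E_r=B_r\times(-r^2,-\tau r^2]$. The Cauchy–Schwarz inequality gives
$$S(r)\le C\sqrt\tau+C\Big(r^{-d}\int_{E_r}|\nabla v|^2\Big)^{1/2}.$$
Choose $\tau$ so that the first term is at most $\delta/2$. On $E_r$ we have $r^{-d}\le C(\tau)G_{D|t|}(x)$, and each point lies in at most $C(\tau,\theta)$ of the sets $E_{\theta^k}$. So, by (3.4), the inequality $S(\theta^k)>\delta$ holds for at most $C(\theta,\delta)$ integers $k\ge0$.

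*Step 2: The case $\langle u\rangle_2\le\Lambda$.* Let $\theta\le1/4$ be a power of $2$. Estimates (A.2), (3.6) and Lemma A.2 give
$$
\begin{aligned}
Y(\theta r)&\le C\theta^2Y(r)+C\theta^{1-d}S(r)^\beta\big(Y(r)+Z(r)\big),\\
Z(\theta r)&\le C\theta^2Z(r)+C\theta^{-d}Y(r).
\end{aligned}
$$
Put $W=Y+\mu Z$. We choose first $\theta$, then $\mu$, then $\delta$ so small that $W(\theta r)\le\theta^{3/2}W(r)$ whenever $S(r)\le\delta$. At every scale we have $W(\theta r)\le\theta^{-d}W(r)$. By Step 1, $W(r)\le Cr^{3/2}W(1)$, and so
$$\int_{Q_r}u\le C(\Lambda)\,r^{d+3/2}.$$

The same argument applies at every centre $z\in Q_1$, for $r\le1/2$. Differentiating the Duhamel formula for (3.5) with $\Theta=v$, we obtain
$$|\nabla v(z)|\le C+C\int_{Q_2\cap\{t'<t\}}\frac{u(z')}{|z-z'|^{d+1}}\,dz'\le C(\Lambda),\qquad z\in Q_1.$$
Write $r_j=2^{-j}$ and $a_j=\langle u\rangle_{r_j}$. Now (A.2) gives $a_j\le Ca_0+C(\Lambda)\sum_{i<j}r_ia_i$. The discrete Gronwall inequality yields $u(0)\le C(\Lambda)\langle u\rangle_2$.

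*Step 3: The case $B:=\langle u\rangle_2>1$.* Let $J$ be the largest integer with $Br_J^2\ge1$. For $0\le i\le J$, we may apply Lemma 3.3 at the scale $r_i$ with $A=Cr_i^2(a_i+B)$. This gives
$$r_i^{-d-1}\int_{Q_{3r_i/4}}u|\nabla v|\le C(Br_i^2)^{-\beta}(a_i+B).$$
Since $\sum_{i\le J}(Br_i^2)^{-\beta}\le C$, estimate (A.2) and the discrete Gronwall inequality yield $a_J\le CB$. Thus $r_J^2a_J\le C$. Step 2, applied in the cylinder $Q_{r_J}$, now gives $u(0)\le Ca_J\le CB$. ∎

*Proof of Proposition 3.1.* We use a Gaussian weight in the manner of Aronson [2]. By scaling and translation, it suffices to prove (3.2) at the point $(0,1)$, for a solution which exists on $[0,1]$. For $\epsilon,T\in(0,1]$ and $0<t\le T$, put
$$w=1+\epsilon|x|^2,\qquad\Phi=e^{-(1+\sqrt t)w},\qquad r(z)=\tfrac14\sqrt{t/w}.$$
Then
$$\Phi_t=-\frac{w\Phi}{2\sqrt t},\qquad|\nabla\Phi|\le C\sqrt{\epsilon w}\,\Phi,\qquad|\Delta\Phi|\le C\epsilon w\Phi.$$
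On $Q_{2r(z)}(z)$, each of $t$, $w$ and $\Phi$ varies by at most an absolute factor.

Divide $\mathbb R^d\times(0,T]$ into boxes which are products of unit cubes and intervals $(2^{-k-1}T,2^{-k}T]$. Cover each box by a regular grid of cylinders with vertices in the box and with radius equal to the infimum of $r$ over the box. The doubled cylinders lie in $\mathbb R^d\times(0,T]$ and have bounded overlap. Summing the second estimate in (3.9), we get
$$\int_0^T\!\!\int u|\nabla v||\nabla\Phi|\le C\sqrt\epsilon\int_0^T\!\!\int\frac{uw\Phi}{\sqrt t}.$$

We have $\frac d{dt}\int u\Phi=\int u(\Phi_t+\Delta\Phi+\nabla v\cdot\nabla\Phi)$. Hence, for a small $\epsilon=\epsilon(d,D,K)$,
$$\int u(T)e^{-2w}\le\int u_0e^{-w}\qquad\text{for all }T\le1.$$
The first estimate in (3.9) now gives $u(0,1)\le C\int u_0e^{-\epsilon|x|^2}$, which is (3.2). In particular, $\|u(t)\|_\infty\le C\|u_0\|_\infty$, so the solution is global. ∎

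## 4. Problem in one dimension and in higher dimensions

*Proof of Theorem 2.2.* Put $f_R(x,t)=R^du(Rx,R^2t)$ and $v_R(x,t)=v(Rx,R^2t)$, so that $(R^{2-d}f_R,v_R)$ solves (1.1). By (3.2),
$$f_R(t)\le CG_{C_0t}*f_R(0),$$
and the right-hand side converges to $CMG_{C_0t}$ in $L^1\cap L^\infty$ as $R\to\infty$. So the assertion on $u$ follows once we know that $f_R\to MG_t$ locally uniformly in $\mathbb R^d\times(0,\infty)$.

Every weak limit of $f_R$ has mass $M$ and is bounded by $CMG_{C_0t}$. Hence its initial trace is $M\delta_0$. If it solves the heat equation, it equals $MG_t$.

*Step 1: The case $d\ge2$.* We have $G_{Dt}*v_0\to v_\infty$ uniformly. If $d\ge3$, then (3.1) and (3.3) give $\|v(t)-G_{Dt}*v_0\|_\infty\le CMt^{1-d/2}$. If $v_\infty=0$, we use $0\le v(t)\le G_{Dt}*v_0$ instead. In both cases $\|v(t)-v_\infty\|_\infty\to0$.

The functions $R^{2-d}f_R$ are locally bounded, uniformly in $R\ge1$. By interior regularity, $v_R\to v_\infty$ locally with all derivatives. Thus the family $f_R$ is precompact in $C_{\rm loc}$, and its limits solve the heat equation.

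*Step 2: Depletion of the nutrient for $d=1$.* In Steps 2 and 3, all cylinders lie in a fixed compact subset of $\mathbb R\times(0,\infty)$. Constants may depend on this set and on $M$. Put
$$J_R(z,r)=r^{-2}\int_{Q_{3r/4}(z)}f_R|\partial_xv_R|.$$
Lemma 3.3 at the scale $r$, with $A=CRr^2$, gives
$$J_R(z,r)\le C(Rr^2)^{-\beta}\qquad\text{if }Rr^2\ge1. \tag{4.1}$$
Hence the flux $f_R\partial_xv_R$ tends to zero in $L^1_{\rm loc}$, and $f_R\rightharpoonup MG_t$.

On a small fixed cylinder, write $f_R=H_R+\Pi_R$ as in Lemma A.1. The functions $H_R$ are bounded and equicontinuous, and $\Pi_R\to0$ in $L^1$. So $H_R\to MG_t$ uniformly, and $f_R\to MG_t$ in $L^1_{\rm loc}$.

By (3.4), the integral of $f_Rv_R$ over a compact set is $O(1/R)$. Since $G_t>0$, we obtain $v_R\to0$ in $L^1_{\rm loc}$. This convergence is locally uniform, because $v_R\geq 0$ and $\partial_tv_R\le D\partial_x^2v_R$. This proves the assertion on $v$.

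*Step 3: Uniform convergence for $d=1$.* Let $\omega_R\to0$ be the supremum of $v_R$ over a neighbourhood of our compact set. The last estimate in (3.4) gives $J_R\le C\omega_R^{1/2}$. Together with (4.1), this yields
$$J_R(z,r)\le C\omega_R^{1/4}(Rr^2)^{-\beta/2}\qquad\text{if }Rr^2\ge1.$$
The interior gradient estimate at the scale $R^{-1/2}$ gives $|\partial_xv_R|\le C\omega_R\sqrt R$. Hence $J_R(z,r)\le C\omega_Rr\sqrt R$ if $Rr^2\le1$.

By (A.1), $|\Pi_R(z)|$ is bounded by a constant times the sum of $J_R(z,r)$ over dyadic $r$. Thus $|\Pi_R|\le C\omega_R^{1/4}\to0$, which completes the proof. ∎

## 5. Problem in the plane

In this section $d=2$, and we write
$$\kappa=v_\infty>0,\qquad\gamma(y)=e^{-|y|^2/4},\qquad\mathcal L=D\Delta+\tfrac12y\cdot\nabla.$$

*Proof of Theorem 2.3.* A smooth radial function satisfies $\mathcal LV=F$ if and only if $V'=\mathcal TF$, where
$$\mathcal TF(r)=\frac1{Dr}\int_0^re^{(\sigma^2-r^2)/4D}\,\sigma F(\sigma)\,d\sigma.$$
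For $F\ge0$, we have
$$\mathcal TF\le\|F\|_\infty\min\Big\{\frac r{2D},\frac2r\Big\},\qquad\int_0^\infty\mathcal TF\,dr\le\frac{\|F\|_\infty}{4D}+\frac{\|F\|_1}\pi. \tag{5.1}$$
For the second bound, use $1/r\le r$ on $[1,\infty)$ and change the order of integration.

*Step 1: Reduction to one equation.* Let $(U,V)$ be any solution as in the theorem, and put $m=e^V\gamma$. Then $w=U/m\ge0$ solves $\nabla\cdot(m\nabla w)=0$. Testing with $\eta^2/(1+w)$, where $\eta\in C_c^\infty$, gives
$$\int m\eta^2|\nabla\log(1+w)|^2\le4\int m|\nabla\eta|^2.$$
Letting $\eta\to1$, we see that $w$ is a constant $\lambda>0$. So (2.3) reduces to
$$U=\lambda e^V\gamma,\qquad\mathcal LV=\lambda\gamma Ve^V,\qquad V\ge0,\qquad V\to\kappa\ \text{ at infinity}. \tag{5.2}$$

*Step 2: Fixed $\lambda$.* Put $\Psi(r)=\lambda e^\kappa\int_r^\infty\mathcal T\gamma$. Then $\kappa e^{-\Psi}$ is a subsolution of (5.2) and $\kappa$ is a supersolution. Solving in expanding balls, we obtain a solution $V_\lambda$ between them.

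Let $V_1,V_2$ solve (5.2) with $\lambda_1\le\lambda_2$. The function $Ve^V$ is increasing for $V\geq 0$, so $V_2-V_1$ has no positive maximum. Hence $V_2\le V_1$. In particular, $V_\lambda$ is unique, and therefore radial and continuous in $\lambda$. Moreover, $V'=\mathcal T(UV)>0$ for $r>0$.

*Step 3: The mass determines $\lambda$.* Let $\lambda_1<\lambda_2$. The function $\log(U_2/U_1)=\log(\lambda_2/\lambda_1)+V_2-V_1$ has a positive limit at infinity. At a negative minimum we would have
$$0\le\mathcal L(V_2-V_1)=U_2V_2-U_1V_1<0.$$
Thus $U_2\ge U_1$, with strict inequality near infinity. The mass is therefore continuous and strictly increasing in $\lambda$. It lies between $4\pi\lambda$ and $4\pi\lambda e^\kappa$, so it takes each positive value exactly once.

*Step 4: The ring.* Suppose that $U\le U(0)$. In this step, constants depend only on $M$ and $D$. Since $V$ increases, we have $U\ge U(0)\gamma$, so $U(0)\le M/4\pi$. Also $V'/V\le\mathcal TU$, and (5.1) gives $\kappa\le CV(0)$.

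Next, $0\ge\Delta\log U(0)=U(0)V(0)/D-1$. Hence $UV\le\kappa U(0)\le C$. By (5.1) again, $V(r)-V(0)\le C\log(2+r)$, and so $M\le CU(0)\le C/\kappa$. This is impossible for large $\kappa$. ∎

We call a smooth non-negative solution $(\bar u,\bar v)$ of (1.1) in $\mathbb R^2\times(0,\infty)$ a *source solution* if
$$\int\bar u(t)=M,\qquad\bar u(t)\le CMG_{C_0t},\qquad\bar v(t)=\kappa-\int_0^tG_{D(t-s)}*(\bar u\bar v)(s)\,ds. \tag{5.3}$$
The pair (2.2) is a source solution, because $U\le e^\kappa MG_1$ and $v_*(t)\to\kappa$ almost everywhere as $t\to0$. As in (3.3), conditions (5.3) imply
$$0\le\kappa-\bar v\le CMe^{-|x|^2/Ct},\qquad\|\nabla\bar v(t)\|_\infty\le CMt^{-1/2}. \tag{5.4}$$

**Lemma 5.1.** *Let $(u^j,v^j)$ be solutions with the same $M$, $\kappa$ and $K$, whose initial data converge in $L^1\times L^\infty$. Let $R_j\to\infty$. Then a subsequence of*
$$\big(R_j^2u^j(R_jx,R_j^2t-1),\ v^j(R_jx,R_j^2t-1)\big)$$
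*converges to a source solution, in $(L^1\cap L^\infty)\times W^{1,\infty}$ at each $t>0$.*

*Proof.* By (3.2) and interior regularity, a subsequence converges locally with all derivatives. The rescaled initial densities concentrate at the origin. Hence the majorants in (3.2) converge to $CMG_{C_0t}$ in $L^1\cap L^\infty$, and the densities converge in this space too.

In the rescaled second equation of (3.1), the first term tends to $\kappa$ in $W^{1,\infty}$. The integral converges in $W^{1,\infty}$ by (3.3) and dominated convergence. ∎

For a source solution and $s\in\mathbb R$, put $\hat u(y,s)=e^s\bar u(e^{s/2}y,e^s)$ and $\hat v(y,s)=\bar v(e^{s/2}y,e^s)$. Then
$$\hat u_s=\nabla\cdot\big(\nabla\hat u+\tfrac12y\hat u-\hat u\nabla\hat v\big),\qquad\hat v_s=\mathcal L\hat v-\hat u\hat v. \tag{5.5}$$
We write $\rho=\hat u-U$ and $\phi=\hat v-V$. Note that $\int\rho\,dy=0$.

**Lemma 5.2.** *For each source solution there is $B>0$ such that, for all $y$ and $s$,*
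$$\hat u\le Be^{-|y|^2/4+B|y|},\qquad\kappa-\hat v\le Be^{-|y|^2/B},\qquad\hat v\ge1/B.$$
*The first and second derivatives of $\hat u$ and of $\kappa-\hat v$ satisfy the same upper bounds in absolute value.*

*Proof.* Conditions (5.3) are scale invariant, so we may take $s=0$. For $\xi\in\mathbb R^2$, let $I(t)=\int\bar u(t)e^{\xi\cdot x}dx$. By (5.3) and (5.4),
$$I(0+)=M,\qquad I'\le\big(|\xi|^2+CM|\xi|t^{-1/2}\big)I.$$
Choosing $\xi=y/2$, we obtain $\int_{B_1(y)}\bar u(t)\le Me^{-|y|^2/4+B|y|}$ for $t\le1$. Now (3.9) gives the first bound. The second is contained in (5.4). Derivatives are controlled by interior estimates for the linear equations satisfied by $\bar u$ and $\kappa-\bar v$.

Finally, $\bar v(1/2)\ge\kappa/2$ outside a fixed ball, and $\bar v(1)\ge e^{-CM}G_{D/2}*\bar v(1/2)$. This gives the lower bound. ∎

Lemma 5.2 applies to $(U,V)$ as well. It justifies the differentiations and integrations by parts below, and shows that all the functionals which we use are bounded in $s$. In the next two proofs we construct $E\ge0$ with $E'\le-cE$ for some $c>0$. If such a function is bounded on a half-line $(-\infty,s_0]$, it vanishes there.

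**Proposition 5.3.** *Let $\delta_0=\frac12e^{-\kappa/2}$. If a source solution satisfies $\|\nabla\phi(s)\|_\infty\le\delta_0$ for all $s\le s_0$, then $(\hat u,\hat v)=(U,V)$ for all $s\le s_0$.*

*Proof. Step 1: The cells.* Let $\nu=\frac12e^{-\kappa}$. By Lemma A.3(b), there is $p=p(s)\in H^1(U\,dy)$, unique up to a constant, such that
$$\int U\nabla p\cdot\nabla h=\int\rho h\qquad\text{for all }h\in H^1(U\,dy).$$
The same lemma gives
$$E_1:=\frac12\int U|\nabla p|^2\le\frac1{2\nu}\int\frac{\rho^2}U.$$
By (5.2) and (5.5), $\rho_s=\nabla\cdot\big(U\nabla(\rho/U)-U\nabla\phi-\rho\nabla\phi\big)$. Hence
$$E_1'=\int p\rho_s=-\int\frac{\rho^2}U+\int\rho\phi+\int\rho\nabla\phi\cdot\nabla p.$$
The last term is at most $\delta_0\nu^{-1/2}\int\rho^2/U$, and $\delta_0\nu^{-1/2}<3/4$. Thus
$$E_1'\le-\frac\nu2E_1+\int\rho\phi. \tag{5.6}$$

*Step 2: The nutrient.* The quotient $g=\hat v/V$ satisfies
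$$g_s=D\Delta g+\Big(\frac y2+2D\frac{\nabla V}V\Big)\cdot\nabla g-\rho g.$$
The function $\Theta(g)=g-1-\log g$ is convex and non-negative, and $g\Theta'(g)=g-1$. Therefore
$$V\Theta_s\le DV\Delta\Theta+\big(\tfrac12yV+2D\nabla V\big)\cdot\nabla\Theta-\rho\phi.$$
Put $E_2=\int V\Theta(g)$. Integrating by parts and using $\mathcal LV=UV\ge0$, we find
$$E_2'\le-\int(V+\mathcal LV)\,\Theta-\int\rho\phi\le-E_2-\int\rho\phi. \tag{5.7}$$

The terms $\int\rho\phi$ cancel when we add (5.6) and (5.7). Hence $E_1+E_2=0$ for $s\le s_0$. ∎

For large masses, (5.4) does not give the smallness of $\nabla\phi$ required above. We compensate for it with a weight which depends on $\hat v$. Such weights were used for $L^p$ norms by Tao [18]. Here we put one inside the $H^{-1}$ norm.

**Proposition 5.4.** *There is $\kappa_0=\kappa_0(D)>0$ such that, for $\kappa\le\kappa_0$ and every $M>0$, the only source solution is (2.2).*

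*Proof.* In this proof, constants depend only on $D$. We write $\|\cdot\|$ for the norm of $L^2(\gamma\,dy)$ and $\mathcal A=-\Delta+\frac12y\cdot\nabla$.

*Step 1: A weighted $H^{-1}$ norm.* Assume that $\kappa\le1/2$ and put $\omega=1-\hat v^2/\kappa$. Since $0\le\hat v\le\kappa$, we have $\frac12\le\omega\le1$ and $|\nabla\omega|\le2|\nabla\hat v|$. Define $p=p(s)\in H^1(\gamma\,dy)$, up to a constant, as the weak solution of
$$-\nabla\cdot(\gamma\omega\nabla p)=\rho,\qquad\text{that is,}\qquad\omega\mathcal Ap-\nabla\omega\cdot\nabla p=\rho/\gamma. \tag{5.8}$$
In particular, $p$ belongs to the domain of $\mathcal A$. With $\lambda$ from (5.2), set
$$a=\|\mathcal Ap\|,\qquad b=\big\||\nabla\hat v|\,|\nabla p|\big\|,\qquad\ell=\lambda\|\phi\|,\qquad E_1=\frac12\int\gamma\omega|\nabla p|^2.$$
By (5.8) and Lemma A.3(a),
$$\|\rho/\gamma\|\le a+2b,\qquad E_1\le a^2. \tag{5.9}$$

We have $\rho_s=-\gamma\mathcal A(\rho/\gamma)-\nabla\cdot(\rho\nabla\hat v+U\nabla\phi)$. Differentiating (5.8) in $s$ gives $E_1'=\int p\rho_s-\frac12\int\gamma\omega_s|\nabla p|^2$, that is,
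$$E_1'=-\int\rho\,\mathcal Ap+\int\rho\nabla\hat v\cdot\nabla p+\int U\nabla\phi\cdot\nabla p+\frac1{2\kappa}\int\gamma\,(\hat v^2)_s|\nabla p|^2. \tag{5.10}$$

*Step 2: Estimate of (5.10).* By (5.8) and (5.9), the first two terms are together at most $-\frac12a^2+3ab+2b^2$.

For the last term, we use $(\hat v^2)_s\le\mathcal L(\hat v^2)-2D|\nabla\hat v|^2$. An integration by parts and Lemma A.3(a) give
$$\int\gamma|\nabla p|^2\mathcal L(\hat v^2)=\int\gamma\,\hat v\nabla\hat v\cdot\Big((D+1)y|\nabla p|^2-2D\nabla|\nabla p|^2\Big)\le C\kappa ab.$$
So the last term in (5.10) is at most $Cab-Db^2/\kappa$.

The same calculation, applied to the inequality $0\le\mathcal L(V^2)-2D|\nabla V|^2$, shows that $\big\||\nabla V||\nabla p|\big\|\le Ca$. Since $\lambda\gamma\le U\le2\lambda\gamma$, the third term satisfies
$$\int U\nabla\phi\cdot\nabla p=\int U\phi\,(\mathcal Ap-\nabla V\cdot\nabla p)\le Ca\ell.$$
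If $\kappa$ is small in terms of $D$, these estimates and the Young inequality yield
$$E_1'\le-\tfrac14(a^2+b^2)+C_1\ell^2,\qquad C_1=C_1(D). \tag{5.11}$$

*Step 3: The nutrient.* We have $\phi_s=\mathcal L\phi-U\phi-\rho\hat v$. Put $E_2=\lambda\int\phi^2\,dy$. Using $U\ge\lambda\gamma$, $\hat v\le\kappa$ and (5.9), we get
$$E_2'\le-E_2-2\ell^2+2\kappa(a+2b)\ell\le-E_2-\ell^2+5\kappa^2(a^2+b^2).$$
If also $5C_1\kappa^2\le1/8$, then $E=E_1+C_1E_2$ satisfies $E'\le-E/8$ on $\mathbb R$, by (5.9) and (5.11). Hence $E=0$. None of the conditions on $\kappa$ involves $M$. ∎

*Proof of Theorem 2.4.* In the setting of Lemma 5.1, along the subsequence and for each $s$,
$$\mathcal N_j(R_j^2e^s-1)\to\|\rho(s)\|_{L^1\cap L^\infty}+\|\phi(s)\|_{W^{1,\infty}}. \tag{5.12}$$
So a solution satisfies $\mathcal N(t)\to0$ provided that all its rescaled limits equal (2.2).

*Step 1: Part (ii).* If $\kappa\le\kappa_0$, we apply Proposition 5.4. For small $M$, estimate (5.4) for $\bar v$ and $v_*$ gives $\|\nabla\phi(s)\|_\infty\le CM\le\frac12e^{-K/2}\le\delta_0$, and we apply Proposition 5.3.

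*Step 2: Part (i).* We may assume that $\varepsilon\le\delta_0$ and $K=\kappa+1$. Suppose that there are solutions with $\mathcal N_j(0)\to0$ and $\sup_t\mathcal N_j(t)>\varepsilon$.

The solution with initial datum $(U,V)$ is $(u_*,v_*)(\cdot,1+t)$. By (3.2) and continuous dependence, $\mathcal N_j\to0$ uniformly on bounded intervals. Since $\mathcal N_j$ is continuous for $t>0$, for large $j$ there is a first time $t_j$ at which $\mathcal N_j(t_j)=\varepsilon$, and $t_j\to\infty$.

Apply Lemma 5.1 with $R_j^2=1+t_j$. The right-hand side of (5.12) is then at most $\varepsilon$ for $s\le0$, and equals $\varepsilon$ at $s=0$. This contradicts Proposition 5.3.

Thus $\sup_t\mathcal N(t)\le\varepsilon\le\delta_0$ if $\mathcal N(0)$ is small enough. Proposition 5.3 then applies to every rescaled limit of the solution, and so $\mathcal N(t)\to0$. ∎

## Appendix A. Parabolic estimates

We collect three standard linear facts, with short proofs.

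**Lemma A.1.** *Let $f\ge0$ and $F$ be smooth, with $f_t=\Delta f-\nabla\cdot F$ in $Q_1$. Then $f=H+\Pi$ in $Q_{1/4}$, where*
$$|H|+|\nabla H|+|H_t|\le C\langle f\rangle_1,\qquad|\Pi(z)|\le C\int_{Q_{3/4}\cap\{t'<t\}}\frac{|F(z')|}{|z-z'|^{d+1}}\,dz'. \tag{A.1}$$
*Moreover, for $r_j=2^{-j}$ and all $j\ge0$,*
$$\langle f\rangle_{r_j}\le C\langle f\rangle_1+C\sum_{0\le i<j}r_i^{-d-1}\int_{Q_{3r_i/4}}|F|. \tag{A.2}$$

*Proof.* Let $\zeta$ be a cut-off for $Q_{1/2}\subset Q_{3/4}$. Then
$$(\partial_t-\Delta)(\zeta f)=\big[f(\zeta_t+\Delta\zeta)-2\nabla\cdot(f\nabla\zeta)\big]+\big[F\cdot\nabla\zeta-\nabla\cdot(\zeta F)\big].$$
Let $H$ and $\Pi$ be the heat potentials of the two brackets. The first bracket vanishes in $Q_{1/2}$, and $|\nabla^kG_t(x)|\le C|z|^{-d-k}$. This gives (A.1).

The mean of $|z-z'|^{-d-1}$ over $z\in Q_r$ is at most $C(r+|z'|)^{-d-1}$. This gives (A.2) for $j\ge2$, and the cases $j\le1$ are trivial. ∎

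**Lemma A.2.** *Every solution of (1.1) in $Q_1$ satisfies, for $\theta\le1/2$,*
$$\langle|\nabla v|^2\rangle_\theta\le C\langle|\nabla v|^2\rangle_1+C\theta^{-d-2}\langle u\rangle_1.$$

*Proof.* Let $\psi$ solve $\psi_t-D\Delta\psi=uv$ in $Q_1$ and vanish on the parabolic boundary. Then $H=v+\psi$ solves $H_t=D\Delta H$, and $0\le\psi\le H\le K$. The energy estimate gives $D\int_{Q_1}|\nabla\psi|^2\le K^2\int_{Q_1}u$. It remains to use $\sup_{Q_{1/2}}|\nabla H|^2\le C\langle|\nabla H|^2\rangle_1$. ∎

**Lemma A.3.** *Let $\gamma=e^{-|y|^2/4}$ on $\mathbb R^2$, and let $\|\cdot\|$ be the norm of $L^2(\gamma\,dy)$.*

*(a) If $p$ belongs to the domain of the self-adjoint operator $\mathcal A=-\Delta+\frac12y\cdot\nabla$, then*
$$\tfrac12\|\nabla p\|^2\le\|\mathcal Ap\|^2,\qquad\|\nabla^2p\|+\big\||y|\nabla p\big\|\le C\|\mathcal Ap\|,$$
*with an absolute constant $C$.*

*(b) If $U=\lambda e^V\gamma$ with $0\le V\le\kappa$, then*
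$$\int U|\nabla h|^2\ge\tfrac12e^{-\kappa}\min_{c\in\mathbb R}\int U(h-c)^2\qquad\text{for all }h\in H^1(U\,dy).$$

*Proof.* The relation $\nabla\mathcal Ap=\mathcal A\nabla p+\frac12\nabla p$ gives $\|\mathcal Ap\|^2=\|\nabla^2p\|^2+\frac12\|\nabla p\|^2$. The identity $\frac12\int\gamma|y|^2h^2=\int\gamma\,\nabla\cdot(yh^2)$ gives $\||y|h\|\le C(\|h\|+\|\nabla h\|)$. Together they prove (a).

For $V=0$, part (b) holds with the constant $\frac12$ by the Gaussian Poincaré inequality. The general case follows by comparing the weights, as in [9]. ∎
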